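\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\win}{\mathrm{win}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TF}{\textsc{Tournament Fixing}}
\newcommand{\PTF}{\textsc{Priced Tournament Fixing}}
\newcommand{\probDef}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Knockout Tournaments:\\ Agenda Control, Bribery, and Uncertainty\\ in Less than $2^n$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

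\begin{document}
\maketitle

\begin{abstract}
We study \TF, the agenda control problem for balanced knockout tournaments: given the outcome of every possible match among $n$~players, is there a bracket under which a preferred player wins? The best known running time for this NP-complete problem has been $2^n n^{O(1)}$ since 2015. We break this barrier with a randomized algorithm running in $O(1.999999^n)$ time and a deterministic one running in $O((2-10^{-13})^n)$ time. Both rest on the strongly connected components of a directed graph on the first-round matches of a solution. Both extend to bribery and to partially known match outcomes.
\end{abstract}

\section{Introduction}

Two basic ways of selecting a winner by pairwise contests are the amendment procedure and the knockout tournament. In the \emph{amendment procedure}, one surviving alternative meets the others one after another. In a \emph{knockout tournament}, all remaining players are paired up in every round, and the losers leave. In both, the winner depends on who meets whom, that is, on the agenda. The agenda of a knockout tournament is called a \emph{bracket}, and the question whether some bracket makes a preferred player win is called \TF.

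There are several reasons to ask how fast this question can be answered. First, knockout tournaments are a standard format in sports and a standard voting tree in social choice, and \TF{} measures the power of their organizer. Second, the two procedures differ sharply: agenda control takes polynomial time for the amendment procedure~\citep{BCNW15}, whereas \TF{} is NP-complete~\citep{AGMMSW18}. Third, although many special cases have been solved, the general problem has seen no algorithm faster than the one that inspects all $2^n$ subsets of the $n$~players~\citep{KW15}.

It is therefore natural to ask whether \TF{} can be solved in $O(c^n)$ time for some constant $c<2$. We show that it can.

\subsection{Related Work}

\citet{VAS09} study how to schedule knockout tournaments in favor of one player. \citet{AGMMSW18} prove that \TF{} is NP-complete and solve it in $O(2.83^n)$ time. \citet{KW15} lower the running time to $2^n n^{O(1)}$ by fast subset convolution~\citep{BHKK07}, and they consider a variant in which matches can be bribed. \citet{GRSZ18} obtain this running time with polynomial space, also with bribery. To our knowledge, no smaller base has been achieved. A parallel line of work considers restricted instances, parameterized by the feedback arc set number~\citep{RS17}, the feedback vertex set number~\citep{Zeh23}, or the neighborhood of the preferred player~\citep{WPLX26,LPWX26}. See \citet{Suk21} for a survey.

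Part of our analysis resembles the algorithm of \citet[Theorem~2]{BCNW15} for controlling the amendment procedure, which makes a characterization by \citet{Mil77} constructive. It sorts the strongly connected components of the majority graph topologically. Inside a component, a cycle lets the controller rearrange the agenda; between components, the order is rigid. \citet{BCNW15} do not consider control of balanced brackets. We apply a similar dichotomy to a different graph, whose vertices are the first-round matches of an unknown solution. The components of this graph are those of the Dulmage--Mendelsohn decomposition~\citep{DM58} of a bipartite graph.

We borrow three ideas. Subset convolution can be confined to a family that is closed under taking subsets~\citep{BHKK10}. A solution with many representations can be found in a reduced search space; \citet{Ned16} uses this for set cover, and \citet{NPSW21} combine it with a separate treatment of unbalanced solutions for bin packing. Finally, every tournament has a dominating set of logarithmic size~\citep{Erd63}.

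\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Randomized & Deterministic & References\\
\midrule
\TF & $O(1.999999^n)$ & $O((2-10^{-13})^n)$ & Thm.~\ref{thm:rand} and \ref{thm:det}\\
\quad with bribery & $O(1.999999^n)$ & $O((2-10^{-13})^n)$ & Thm.~\ref{thm:priced}\\
\quad with unknown outcomes & $O(1.999999^n)$ & $O((2-10^{-13})^n)$ & Cor.~\ref{cor:partial}\\
\bottomrule
\end{tabular}
\caption{Our running times for $n$~players. For bribery, the budget is polynomial in~$n$. The best previous bound was $2^n n^{O(1)}$~\citep{KW15,GRSZ18}.}
\label{tab:results}
\end{table}

\subsection{Our Contributions}

We give the first algorithms for \TF{} whose running time has a base smaller than two; see Table~\ref{tab:results}. They work for every tournament and rely on no conjecture. The savings in the base are tiny and the algorithms use exponential space, so their interest is theoretical.

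The standard algorithm is slow only because of the subsets of size about~$n/2$. We identify two situations in which most of these can be skipped: a solution is \emph{biased} with respect to a known set of players, or a known set \emph{splits} its first round. We then show that one of the two always occurs. If many first-round losers can be moved between the two halves of the bracket, then we can create a bias. If not, then the first-round matches are essentially topologically ordered. A cut in this order is described by $\log_2 n$ players, and the description reveals a bias or, up to a few errors, a split.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the problem and recalls subset convolution. Section~\ref{sec:tests} gives fast tests for biased and for split solutions. Section~\ref{sec:exchange} introduces the graph on the first-round matches and states the algorithm. Section~\ref{sec:control} proves the two main theorems, and Section~\ref{sec:bribery} extends them to bribery and uncertainty. Section~\ref{sec:conclusion} lists open questions.

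\section{Preliminaries}\label{sec:prelim}

Let $V$ be a set of $n$~players, where $n$ is a power of two. A \emph{tournament} on~$V$ specifies, for every two players, which one \emph{beats} the other. In voting terms, it is the majority graph of a profile with an odd number of voters.

\begin{definition}[Bracket]
Let $X\subseteq V$ be a set whose size is a power of two. A \emph{bracket} on~$X$ is a complete binary tree whose leaves are labeled bijectively with the players of~$X$. Each inner node is a \emph{match} between the labels of its children, and it is labeled with the one that beats the other. The label of the root \emph{wins} the bracket. We write $\win(X)$ for the set of players that win some bracket on~$X$.
\end{definition}

\probDef{\TF}{A tournament on $V$ and a preferred player $p\in V$.}{Is $p\in\win(V)$?}

A \emph{solution} is a bracket on~$V$ that $p$ wins. Its two subtrees below the root are its \emph{halves}. For a given solution, $H$ denotes the set of players in the half containing~$p$, and $W$ denotes the set of first-round winners. Both sets have size~$n/2$. From now on, ``winner'' and ``loser'' refer to the first round unless stated otherwise.

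We call a set $L\subseteq U$ \emph{eliminable in~$U$} if there is a bijection from $U\setminus L$ to~$L$ that maps each player to one that it beats. This can be checked in polynomial time by bipartite matching. Removing either the last or the first round of a bracket gives the following.

\begin{observation}\label{obs:two}
Each of the following is equivalent to $p\in\win(V)$.
\begin{enumerate}
\item There is a set $Z$ of size $n/2$ such that $p\in\win(Z)$ and $p$ beats a member of $\win(V\setminus Z)$.
\item There is a set $Z$ of size $n/2$ such that $p\in\win(Z)$ and $V\setminus Z$ is eliminable in~$V$.
\end{enumerate}
\end{observation}

A family of sets is \emph{closed} if it contains all subsets of its members. The notation $O^*$ hides factors polynomial in~$n$. The next lemma is due to \citet{BHKK10}; we include the short proof.

\begin{lemma}\label{lem:conv}
Let $\cD$ be a closed family of subsets of~$V$, given as a list. Let $\cF\subseteq\cD$ consist of sets of size~$r$, and let $\cG\subseteq\cD$ consist of sets of size~$r'$. In $O^*(|\cD|)$ time we can find all members of~$\cD$ that are the disjoint union of a set in~$\cF$ and a set in~$\cG$.
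\end{lemma}

\begin{proof}
Let $f(Y)$ and $g(Y)$ count the members of $\cF$ and of $\cG$ contained in~$Y$. By inclusion--exclusion, the number of pairs $(F,G)\in\cF\times\cG$ with $F\cup G=X$ is
\[\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}f(Y)g(Y).\]
For $|X|=r+r'$, these pairs are disjoint. The values $f$, $g$, and the displayed sum are each computed in $n$~passes over~$\cD$. In the pass for player~$v$, we add the current value at $X\setminus\{v\}$ to the value at~$X$ (or subtract it, for the displayed sum), for every $X\in\cD$ containing~$v$. Since $\cD$ is closed, no other set is needed.
\end{proof}

\begin{corollary}\label{cor:win}
Given a closed family $\cD$, we can compute $\win(X)$ for all $X\in\cD$ whose size is a power of two in $O^*(|\cD|)$ time.
\end{corollary}

\begin{proof}
Proceed by increasing size. For $|X|\ge2$, we have $v\in\win(X)$ if and only if, for some $u$ beaten by~$v$, the set $X$ is the disjoint union of two sets $F,G$ of size $|X|/2$ with $v\in\win(F)$ and $u\in\win(G)$. Apply Lemma~\ref{lem:conv} for each size and each pair $(u,v)$.
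\end{proof}

We use two standard estimates. With $h$ denoting the binary entropy function, an $r$-element set has at most $2^{h(\delta)r}$ subsets of size at most $\delta r$, for $\delta\le1/2$. By Hoeffding's inequality, it has at most $2^re^{-2x^2/r}$ subsets of size at most $r/2-x$, for $x\ge0$. We put $\kappa:=1-h(1/4)>0.1887$. Throughout, we assume $n\ge2^{18}$; smaller instances take constant time.

\section{Two Tests}\label{sec:tests}

A \emph{test} is an algorithm that accepts only yes-instances of \TF. Each of our two tests gets a set of players as a hint, and it must accept only if the hint fits some solution.

\subsection{Biased solutions}

For $Z,P\subseteq V$, the \emph{bias} of $Z$ on~$P$ is
\[d(Z,P):=|P\cap Z|-|P\setminus Z|.\]
If $|Z|=n/2$, then $d(Z,V\setminus P)=d(V\setminus Z,P)=-d(Z,P)$. Few sets have a large bias on a given~$P$, and the same holds for their subsets.

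\begin{lemma}\label{lem:bias}
For $P\subseteq V$ and a constant $b>0$, there is a test $\textsc{Bias}(P,b)$ that runs in $O^*((2e^{-b^2/2})^n)$ time and accepts whenever some solution satisfies $|d(H,P)|\ge bn$ or $|d(W,P)|\ge bn$.
\end{lemma}

\begin{proof}
Let $\cD$ consist of all sets $X$ with
\[|X\cap P|\le\frac{|P|-bn}{2}\qquad\text{or}\qquad|X\setminus P|\le\frac{|V\setminus P|-bn}{2}.\]
This family is closed. Compute $\win$ on~$\cD$ by Corollary~\ref{cor:win}. For every $Z\in\cD$ of size $n/2$, check the second condition of Observation~\ref{obs:two}; if $V\setminus Z\in\cD$, check the first one too. Accept if some check succeeds.

For the correctness, let $|Z|=n/2$. If $d(Z,P)\le-bn$, then $Z$ satisfies the first inequality above. If $d(Z,P)\ge bn$, then $d(Z,V\setminus P)\le-bn$, and $Z$ satisfies the second. Thus $|d(Z,P)|\ge bn$ implies that both $Z$ and $V\setminus Z$ lie in~$\cD$. Hence the test accepts with $Z=H$ or $Z=W$.

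For the running time, Hoeffding's inequality with $x=bn/2$ and $r\le n$ gives $|\cD|\le2\cdot2^ne^{-b^2n/2}$, and $\cD$ can be listed with polynomial overhead.
\end{proof}

\subsection{Split solutions}

A set $U\subseteq V$ \emph{splits} a solution if no first-round match has exactly one player in~$U$. In this case we cut the solution in a third way. One part consists of the winners of one half and the losers in~$U$. The other part consists of the remaining winners and losers.

\begin{lemma}\label{lem:split}
For $U\subseteq V$, there is a test $\textsc{Split}(U)$ that accepts whenever $U$ splits some solution. It runs in $O^*(2^{n-\kappa\min(|U|,\,n-|U|)})$ time.
\end{lemma}

\begin{proof}
Let $U':=V\setminus U$, and let $\cD$ be the closed family of all sets $X$ with $|X\cap U|\le|U|/4$ or $|X\cap U'|\le|U'|/4$. Compute $\win$ on~$\cD$. For each player~$v$, use Lemma~\ref{lem:conv} to compute the family $\cQ_v$ of all members of~$\cD$ that are the disjoint union of
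\begin{itemize}
\item a set $F$ of size $n/4$ with $v\in\win(F)$, and
\item a set $L$ that is eliminable in~$U$.
\end{itemize}
Compute $\cQ'_v$ in the same way with $U'$ in place of~$U$. Accept if there are players $v,v'$ and a set $Q\in\cQ_v$ with $V\setminus Q\in\cQ'_{v'}$ such that one of $v,v'$ is $p$ and beats the other.

Suppose that the test accepts. Then $V$ is partitioned into sets $F,L,F',L'$ with $L$ eliminable in~$U$, with $L'$ eliminable in~$U'$, and with $p\in\win(F\cup F')$. So $L\cup L'$ is eliminable in~$V$, and Observation~\ref{obs:two} yields $p\in\win(V)$.

Conversely, suppose that $U$ splits a solution. Then $L:=U\setminus W$ is eliminable in~$U$ and $L':=U'\setminus W$ is eliminable in~$U'$. In particular, $|W\cap U|=|U|/2$ and $|W\cap U'|=|U'|/2$. Let $F$ and $F'$ be the sets of winners in the two halves, named so that $|F\cap U'|\le|U'|/4$. Since $|F|=n/4$, we get $|F\cap U|\ge|U|/4$, and hence $|F'\cap U|\le|U|/4$. Therefore the complementary sets $Q:=F\cup L$ and $F'\cup L'$ both lie in~$\cD$. The test accepts with $v,v'$ being the two finalists.

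The running time follows from $|\cD|\le2^{n-\kappa|U|}+2^{n-\kappa|U'|}$.
\end{proof}

\section{The Exchange Graph}\label{sec:exchange}

It remains to find good hints. The following graph is used only in the analysis.

\begin{definition}[Exchange graph]
The \emph{exchange graph}~$G$ of a solution has the $n/2$ first-round matches as vertices. It has an arc from $e$ to $f\ne e$ if the winner of~$e$ beats the loser of~$f$. An arc is \emph{crossing} if its ends lie in different halves, and a directed cycle is \emph{crossing} if it has a crossing arc. For a set $S$ of vertices, $\partial S$ denotes the set of vertices outside~$S$ that have an arc into~$S$.
\end{definition}

To \emph{rotate} a directed cycle of~$G$ means the following: for each of its arcs $(e,f)$, the loser of~$f$ becomes the new opponent of the winner of~$e$. All winners keep their positions and still win their first match, so the later rounds do not change.

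\begin{observation}\label{obs:rotate}
Rotating vertex-disjoint cycles of~$G$ yields a solution with the same winners in the same positions. The players that change halves are exactly the losers at the heads of the crossing arcs of these cycles.
\end{observation}

So cycles give freedom. We show next that their absence gives information.

\begin{definition}[Simple set]
A set $X\subseteq V$ is \emph{simple} if there is a nonempty set $B$ of at most $\log_2n$ players such that $X$ is the set of players beaten by every member of~$B$.
\end{definition}

There are at most $n^{\log_2n}$ simple sets, so we can afford to try all of them.

\begin{example}
Take four players such that each of $p,x,y,z$ beats those listed after it. For the solution with first-round matches $\{p,y\}$ and $\{x,z\}$, the exchange graph is a crossing cycle of length two. Rotating it changes $H$ from $\{p,y\}$ to $\{p,z\}$. For the solution with matches $e=\{p,x\}$ and $f=\{y,z\}$, the only arc is $(e,f)$, so $\partial\{e\}=\emptyset$. Here the players beaten by the loser of~$e$ form the simple set $\{y,z\}$, which splits the solution.
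\end{example}

\begin{lemma}\label{lem:order}
Fix a solution and a nonempty set $S$ of its first-round matches. Let $U$ be the set of players in the first-round matches outside~$S$. Then there is a simple set $X$ with
\[|X\mathbin{\triangle}U|\le d(W,X)+2|\partial S|.\]
\end{lemma}

\begin{proof}
Start with $B:=\emptyset$ and with the set $C$ of all losers of~$S$. While $C$ is nonempty, choose $c\in C$ that beats at most $(|C|-1)/2$ members of~$C$, add $c$ to~$B$, and keep in~$C$ only the players beaten by~$c$. This takes at most $\log_2n$ steps. Let $X$ be the set of players beaten by every member of~$B$. Then $X$ is simple and contains no loser of~$S$. Moreover, the winner of a match outside $S\cup\partial S$ is beaten by all losers of~$S$, so it lies in~$X$.

Let $r$ be the number of first-round matches outside~$S$. Let $\alpha$ be the number of winners of~$S$ that lie in~$X$. Let $\beta$ and $\gamma$ be the numbers of losers and of winners, respectively, in $U\setminus X$. We have just seen that $\gamma\le|\partial S|$. Now $|X\cap W|=\alpha+r-\gamma$ and $|X\setminus W|=r-\beta$, so $d(W,X)=\alpha+\beta-\gamma$. Thus
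\[|X\mathbin{\triangle}U|=\alpha+\beta+\gamma=d(W,X)+2\gamma.\qedhere\]
\end{proof}

When $\partial S$ is small, the set $X$ therefore either exposes a bias or is close to a set that splits the solution. Phase~1 of Algorithm~\ref{alg} looks for both. Phase~2 is meant for the case that $G$ has many crossing cycles.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{a tournament on $V$ and a player $p$}
\KwData{constants $b,\delta,s\in(0,1/2)$ and a family $\cP$ of subsets of $V$}
\ForEach(\tcp*[f]{Phase 1}){simple set $X$}{
  run $\textsc{Bias}(X,b)$\;
  \ForEach{$U$ with $|X\mathbin{\triangle}U|\le\delta n$ and $sn\le|U|\le(1-s)n$}{
    run $\textsc{Split}(U)$\;
  }
}
\ForEach(\tcp*[f]{Phase 2}){$P\in\cP$}{
  run $\textsc{Bias}(P,b)$\;
}
\Return ``yes'' if some test accepted, and ``no'' otherwise\;
\caption{Deciding \TF.}\label{alg}
\end{algorithm}

The algorithm never answers ``yes'' on a no-instance. If $|\cP|$ is polynomial in~$n$, then by Lemmas~\ref{lem:bias} and~\ref{lem:split} its running time is
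\begin{equation}\label{eq:time}
n^{O(\log n)}\cdot\Bigl(\bigl(2e^{-b^2/2}\bigr)^n+2^{(1+h(\delta)-\kappa s)n}\Bigr).
\end{equation}

\begin{lemma}\label{lem:phaseone}
If no test accepts in Phase~1, then every solution has the following properties.
\begin{enumerate}
\item[(a)] $|d(W,X)|<bn$ for every simple set $X$.
\item[(b)] $bn+2|\partial S|>\delta n$ for every set $S$ of first-round matches with $sn\le2|S|\le(1-s)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property~(a) follows from Lemma~\ref{lem:bias}. Suppose that $S$ violates~(b), and take $U$ and $X$ from Lemma~\ref{lem:order}. By~(a), we have $|X\mathbin{\triangle}U|\le bn+2|\partial S|\le\delta n$. Also $|U|=n-2|S|$ lies between $sn$ and $(1-s)n$. So Phase~1 runs $\textsc{Split}(U)$, and this test accepts because $U$ splits the solution. This is a contradiction.
\end{proof}

\section{Agenda Control}\label{sec:control}

We now choose the parameters so that Phase~2 succeeds on every yes-instance on which Phase~1 fails.

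\subsection{Randomized algorithm}

In this subsection we let
\[b:=1/980,\qquad\delta:=1/195,\qquad s:=1/4,\]
and $\cP$ consists of $n^2$ independent, uniformly random subsets of~$V$. We first show that crossing cycles survive the deletion of a linear number of matches.

\begin{lemma}\label{lem:cycle}
Suppose that no test accepts in Phase~1. Then, for every solution and every set $R$ of at most $2bn+2$ first-round matches, $G-R$ has a crossing cycle.
\end{lemma}

\begin{proof}
Suppose not. Every arc inside a strongly connected component lies on a cycle. Hence each component of $G-R$ lies within one half and has at most $n/4$ vertices. Sort the components topologically, so that arcs between them lead from earlier to later ones. Let $S$ be the union of the shortest initial segment with at least $n/8$ vertices. Then $n/8\le|S|\le3n/8$ and $\partial S\subseteq R$. Consequently,
\[bn+2|\partial S|\le5bn+4=n/196+4\le\delta n,\]
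where the last step uses $n\ge2^{18}$. This contradicts Lemma~\ref{lem:phaseone}(b).
\end{proof}

We can thus prescribe the halves of many losers, one after another, and we let a random set make these choices.

\begin{theorem}\label{thm:rand}
\TF{} can be solved by a randomized algorithm in $O(1.999999^n)$ time. The algorithm rejects every no-instance and accepts every yes-instance with probability at least $1-e^{-2n}$.
\end{theorem}

\begin{proof}
Consider a yes-instance on which no test accepts in Phase~1. Fix a solution, and consider all solutions with the same winners in the same positions. Let $\cH_0$ be the family of their sets~$H$. Fix an order of the players and an order of~$\cH_0$, and let $t:=\lceil2bn\rceil+2$.

Let $P$ be a uniformly random subset of~$V$. For $i=1,\dots,t$, let $z_i$ be the first player that belongs to some but not all members of~$\cH_{i-1}$, and let
\[\cH_i:=\{H\in\cH_{i-1} : z_i\in H\Leftrightarrow z_i\in P\}.\]
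If $z_i$ exists, then it is a loser, it differs from $z_1,\dots,z_{i-1}$, and $\cH_i$ is nonempty. To see that it exists, take one of the considered solutions with $H\in\cH_{i-1}$. Let $R$ be the set of its first-round matches containing $z_1,\dots,z_{i-1}$. Since $|R|\le t-1\le2bn+2$, Lemma~\ref{lem:cycle} provides a crossing cycle in $G-R$. By Observation~\ref{obs:rotate}, rotating it gives a second member of~$\cH_{i-1}$.

Let $H^*$ be the first member of $\cH_t$. For a set $Y$, let $\chi_Y(v):=1$ if $v\in Y$ and $\chi_Y(v):=-1$ otherwise. Since $|H^*|=n/2$,
\[\sum_{v\in V}\chi_P(v)\chi_{H^*}(v)=d(H^*,P)-d(H^*,V\setminus P)=2\,d(H^*,P).\]
Condition on $z_1,\dots,z_t$ and on which of them lie in~$P$. This determines $H^*$, and the players $z_1,\dots,z_t$ contribute $t$ to the sum. The process has not looked at the other values $\chi_P(v)$, so they are still uniform and contribute zero in expectation. Hence $\mathbb{E}[d(H^*,P)]=t/2\ge bn+1$.

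Let $\pi$ be the probability that $d(H^*,P)\ge bn$. As $d(H^*,P)\le n/2$ always holds, we get $bn+1\le\pi n/2+bn$, that is, $\pi\ge2/n$. By Lemma~\ref{lem:bias}, each test in Phase~2 accepts with probability at least $2/n$. All $n^2$ of them fail with probability at most $e^{-2n}$.

For the running time we evaluate~\eqref{eq:time}. We have $b^2/2>5.2\cdot10^{-7}$, and so $2e^{-b^2/2}<1.99999897$. Furthermore, $h(\delta)<0.0464$ and $\kappa s>0.0471$, so the second base is below $2^{0.9993}<1.9991$. The factor $n^{O(\log n)}$ is absorbed by rounding up the base.
\end{proof}

\subsection{Deterministic algorithm}

The above proof needs a fully random set~$P$ because the cycles may be long. For short cycles, limited independence suffices. In this subsection we let
\[b:=5\cdot10^{-7},\qquad\delta:=1/300,\qquad s:=1/5.\]
Identify $V$ with the field with $n$~elements, and fix a subset $V_0$ of size $n/2$. Let $\cP$ contain the set $\{v : q(v)\in V_0\}$ for each of the $n^{752}$ polynomials $q$ of degree less than~$752$. For a uniformly random~$q$, any $752$ players belong to this set independently, each with probability~$1/2$.

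\begin{lemma}\label{lem:short}
Suppose that no test accepts in Phase~1. Then, for every solution and every set $R$ of at most $n/1250$ first-round matches, $G-R$ has a crossing cycle with at most $752$ vertices.
\end{lemma}

\begin{proof}
With the present parameters, Lemma~\ref{lem:phaseone}(b) gives
\begin{equation}\label{eq:expand}
|\partial S|>n/625\qquad\text{whenever}\qquad0.1n\le|S|\le0.4n.
\end{equation}

We first find a vertex of large indegree and outdegree. In any tournament, fewer than $2k+1$ players beat fewer than $k$ others, since $r$ such players play $r(r-1)/2<rk$ games among themselves. The same holds for being beaten. Apply this with $k=0.11n$ to the tournament on the winners and to the tournament on the losers. As $0.44n+2+|R|<0.5n$, some match $e\notin R$ has a winner $w$ that beats at least $0.11n$ winners and a loser $\ell$ that is beaten by at least $0.11n$ losers.

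The set of players beaten by~$w$ is simple. By Lemma~\ref{lem:phaseone}(a), $w$ therefore beats more than $0.11n-bn$ losers. The set $X$ of players beaten by~$\ell$ is simple too, and the set of players beating $\ell$ is $Y=V\setminus(X\cup\{\ell\})$. Thus $d(W,Y)=1-d(W,X)>-bn$, and more than $0.11n-bn$ winners beat~$\ell$. Discarding $e$ itself and the matches in~$R$, we see that $e$ has at least $0.1n$ out-neighbors and at least $0.1n$ in-neighbors in $G-R$.

Let $I_j$ be the set of vertices with a path of length at most~$j$ to~$e$ in $G-R$. We have $|I_1|\ge0.1n$ and $\partial I_j\setminus R\subseteq I_{j+1}\setminus I_j$. By~\eqref{eq:expand}, each step adds more than $n/1250$ vertices as long as $|I_j|\le0.4n$. Since $375\cdot n/1250=0.3n$, it follows that $|I_{376}|>0.4n$.

Let $O_j$ be the set of vertices with a path of length at most~$j$ from~$e$ in $G-R$. We claim that $|O_{376}|>0.4n-|R|$. Otherwise, for $1\le j\le375$, the set $S_j$ of vertices outside $O_{j+1}\cup R$ has size between $0.1n$ and $0.4n$. Moreover, $\partial S_j\subseteq(O_{j+1}\setminus O_j)\cup R$. By~\eqref{eq:expand}, each of these $375$ steps adds more than $n/1250$ vertices, so $|O_{376}|>0.4n$, a contradiction.

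The graph $G-R$ has $0.5n-|R|$ vertices, so $|I_{376}\cap O_{376}|>0.3n$. Each half has only $n/4$ first-round matches. Hence the intersection contains a match $f$ from the half not containing~$e$. There is a closed walk of length at most $752$ through $e$ and~$f$ in $G-R$. It has a crossing arc, and this arc lies on a cycle of length at most~$752$ in $G-R$.
\end{proof}

\begin{theorem}\label{thm:det}
\TF{} can be solved deterministically in $O((2-10^{-13})^n)$ time.
\end{theorem}

\begin{proof}
Consider a yes-instance on which no test accepts in Phase~1, and fix a solution. Use Lemma~\ref{lem:short} repeatedly to pick vertex-disjoint crossing cycles of length at most~$752$, until they cover more than $n/1250$ vertices. This gives $k>n/(1250\cdot752)>2bn$ cycles.

For such a cycle~$C$ and a set $P$, let $\Delta_C(P)$ be the change of $|H\cap P|$ caused by rotating~$C$. By Observation~\ref{obs:rotate}, it is a sum of terms $\pm1$, one for each player of~$P$ that changes halves. The number of players that change halves is between $1$ and~$752$. Let $P$ be defined by a random polynomial, and condition on the membership in~$P$ of all these players but one. At most one of the two outcomes for the last player makes the sum zero. So $\Delta_C(P)\ne0$ with probability at least~$1/2$. Hence there is a set $P\in\cP$ with $\Delta_C(P)\ne0$ for at least $k/2$ cycles.

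Rotating all cycles with $\Delta_C(P)>0$ gives one solution, and rotating all cycles with $\Delta_C(P)<0$ gives another. Their values $|H\cap P|$ differ by at least $k/2$. Their biases $d(H,P)=2|H\cap P|-|P|$ therefore differ by at least~$k$. One of them has $|d(H,P)|\ge k/2>bn$, and $\textsc{Bias}(P,b)$ accepts in Phase~2.

For the running time we evaluate~\eqref{eq:time} again. Here $b^2/2=1.25\cdot10^{-13}$, so the first base is below $2-2\cdot10^{-13}$. Since $h(\delta)<0.0323$ and $\kappa s>0.0377$, the second base is below $2^{0.9946}$.
\end{proof}

Both algorithms can also output a solution within the same time bounds. An accepting test certifies $v\in\win(X)$ only for sets $X$ in a closed family~$\cD$. A matching partition of $X$ into two halves is found by scanning the subsets of~$X$, all of which lie in~$\cD$, and fewer than $n$ such scans recover the bracket.

\section{Bribery and Uncertainty}\label{sec:bribery}

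An organizer may also be able to buy the outcome of some matches. With unit prices, the following is the bribery problem of \citet{KW15} and \citet{GRSZ18}.

\probDef{\PTF}{A tournament $T$ on $V$, a player $p\in V$, a non-negative integer price for each pair of players, and an integer budget $K\ge0$.}{Can we reverse the outcomes of pairs of total price at most $K$ so that $p\in\win(V)$?}

\begin{theorem}\label{thm:priced}
Theorems~\ref{thm:rand} and~\ref{thm:det} hold for \PTF, with the running times multiplied by $(K+1)^{O(1)}$. If $K$ is polynomial in~$n$, then the running times hold as stated.
\end{theorem}

\begin{proof}
A \emph{plan} is a bracket in which one of the two participants of each match is designated to advance. Its cost is the total price of the matches whose designated outcome differs from~$T$. Two players meet at most once. So we look for a plan of cost at most $K$ in which $p$ wins, and we now call such a plan a solution. Winners and losers are the designated ones. Simple sets and the arcs of the exchange graph are still defined by~$T$.

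Observation~\ref{obs:rotate} remains true, because the matches created by a rotation cost nothing and all other matches are unchanged. The proofs in Sections~\ref{sec:exchange} and~\ref{sec:control} never use that a winner beats its own first-round opponent in~$T$. They therefore apply unchanged once the two tests are adapted.

For this, replace $\win(X)$ by the sets $\win_j(X)$, $0\le j\le K$, of players that win a plan on~$X$ of cost at most~$j$. Replace ``eliminable'' by ``eliminable at cost at most~$j$'', which is checked by minimum-cost bipartite matching. Whenever Corollary~\ref{cor:win} or a test combines parts of a plan, try all ways of dividing the budget among the parts, including the match that joins them. There are only constantly many parts, so this costs a factor $(K+1)^{O(1)}$. The families $\cD$ stay the same. For polynomial~$K$, the factor is absorbed when the bases in~\eqref{eq:time} are rounded up.
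\end{proof}

Prices also model missing information. In a \emph{partial tournament}, the outcomes of some pairs are unknown, and each of them may go either way.

\begin{corollary}\label{cor:partial}
Whether $p$ wins under some bracket in some completion of a partial tournament can be decided within the time bounds of Theorems~\ref{thm:rand} and~\ref{thm:det}.
\end{corollary}

\begin{proof}
Orient the unknown pairs arbitrarily and give them price zero. Give all other pairs price one, and apply Theorem~\ref{thm:priced} with $K=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Finding a favorable bracket does not require looking at all subsets of players. A distinction between cycles and topological order, like the one that solves agenda control for the amendment procedure, also speeds up agenda control for knockout tournaments once it is applied to the first round of a solution.

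Our bases are very close to two, and it would be interesting to obtain one that matters in practice. Our analysis exchanges players only in the first round, so later rounds may offer further savings. We also leave open whether a base below two is possible with polynomial space, for voting trees of arbitrary shape, or for counting the solutions. The last question seems to need a different approach, since we find only some representation of a solution.

\begin{thebibliography}{17}

\bibitem[Aziz et~al.(2018)]{AGMMSW18}
H.~Aziz, S.~Gaspers, S.~Mackenzie, N.~Mattei, P.~Stursberg, and T.~Walsh.
Fixing balanced knockout and double elimination tournaments.
\emph{Artificial Intelligence}, 262:1--14, 2018.

\bibitem[Bj\"orklund et~al.(2007)]{BHKK07}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Fourier meets M\"obius: Fast subset convolution.
In \emph{Proceedings of STOC}, 2007.

\bibitem[Bj\"orklund et~al.(2010)]{BHKK10}
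A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Trimmed Moebius inversion and graphs of bounded degree.
\emph{Theory of Computing Systems}, 47(3):637--654, 2010.

\bibitem[Bredereck et~al.(2015)]{BCNW15}
R.~Bredereck, J.~Chen, R.~Niedermeier, and T.~Walsh.
Parliamentary voting procedures: Agenda control, manipulation, and uncertainty.
arXiv preprint, September 2015. Short version in \emph{Proceedings of IJCAI}, pages 164--170, 2015.

\bibitem[Dulmage and Mendelsohn(1958)]{DM58}
A.~L. Dulmage and N.~S. Mendelsohn.
Coverings of bipartite graphs.
\emph{Canadian Journal of Mathematics}, 10:517--534, 1958.

\bibitem[Erd\H{o}s(1963)]{Erd63}
P.~Erd\H{o}s.
On a problem in graph theory.
\emph{The Mathematical Gazette}, 47:220--223, 1963.

\bibitem[Gupta et~al.(2018)]{GRSZ18}
S.~Gupta, S.~Roy, S.~Saurabh, and M.~Zehavi.
Winning a tournament by any means necessary.
In \emph{Proceedings of IJCAI}, 2018.

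\bibitem[Kim and Vassilevska~Williams(2015)]{KW15}
M.~P. Kim and V.~Vassilevska~Williams.
Fixing tournaments for kings, chokers, and more.
In \emph{Proceedings of IJCAI}, 2015.

\bibitem[Liu et~al.(2026)]{LPWX26}
Y.~Liu, J.~Peng, Z.~Wang, and M.~Xiao.
The role of degrees and acyclic neighborhoods in the complexity of tournament fixing.
arXiv:2602.13422, 2026.

\bibitem[Miller(1977)]{Mil77}
N.~R. Miller.
Graph-theoretical approaches to the theory of voting.
\emph{American Journal of Political Science}, 21(4):769--803, 1977.

\bibitem[Nederlof(2016)]{Ned16}
J.~Nederlof.
Finding large set covers faster via the representation method.
In \emph{Proceedings of ESA}, 2016.

\bibitem[Nederlof et~al.(2021)]{NPSW21}
J.~Nederlof, J.~Pawlewicz, C.~M.~F. Swennenhuis, and K.~W\k{e}grzycki.
A faster exponential time algorithm for bin packing with a constant number of bins via additive combinatorics.
In \emph{Proceedings of SODA}, 2021.

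\bibitem[Ramanujan and Szeider(2017)]{RS17}
M.~S. Ramanujan and S.~Szeider.
Rigging nearly acyclic tournaments is fixed-parameter tractable.
In \emph{Proceedings of AAAI}, 2017.

\bibitem[Suksompong(2021)]{Suk21}
W.~Suksompong.
Tournaments in computational social choice: Recent developments.
In \emph{Proceedings of IJCAI}, 2021.

\bibitem[Vu et~al.(2009)]{VAS09}
T.~Vu, A.~Altman, and Y.~Shoham.
On the complexity of schedule control problems for knockout tournaments.
In \emph{Proceedings of AAMAS}, 2009.

\bibitem[Wang et~al.(2026)]{WPLX26}
Z.~Wang, J.~Peng, Y.~Liu, and M.~Xiao.
How hard is it to rig a tournament when few players can beat or be beaten by the favorite?
arXiv:2601.08530, 2026.

\bibitem[Zehavi(2023)]{Zeh23}
M.~Zehavi.
Tournament fixing parameterized by feedback vertex set number is FPT.
In \emph{Proceedings of AAAI}, 2023.

\end{thebibliography}

\end{document}
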